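\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}
\title[Extremal coefficients and sharp gaps]{Extremal Coefficients and Sharp Fixed-Ratio Gaps for Radial Elliptic Equations and Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how fast a coefficient whose supremum is at most $M$ times its infimum must decrease if a subcritical elliptic equation is to have a positive radial entire solution. For the scalar equation, a truncated power is extremal for every $M$, and we compute the exponent and the constant of the gap as $M\to\infty$. For weighted Lane--Emden systems, we obtain the exact asymptotics of the gap in the whole admissible range. The gap is an explicit power of $M$, multiplied at resonant parameters by $\log M$ or by a power of $\log M/\log\log M$. This solves the fixed-ratio problem of Deng and Zhang.
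\end{abstract}

\maketitle

\section{Introduction and main results}

Whether the equation
\begin{equation}\label{eq:scalar}
-\Delta U=c(|x|)U^p\quad\hbox{in }\mathbb R^n
\end{equation}
has a positive solution in the range
\begin{equation}\label{eq:range}
n\ge3,\qquad N=n-2,\qquad \frac nN<p<\frac{n+2}N
\end{equation}
is a question about the variation of $c$. There is no solution when $c$ is constant~\cite{GS}, and there is one for suitable $c$ lying between two positive constants~\cite{T,LL}. Taliaferro~\cite{T} showed that the ratio of these constants matters. Deng and Zhang~\cite{DZ} recently asked how fast such a coefficient has to decrease. They use the defect and the ratio
\[
D(c)=\sup_{r>0}\Bigl[-\frac{rc'(r)}{c(r)}\Bigr]_+,\qquad
\mathcal R(c)=\frac{\sup c}{\inf c}.
\]
Let $\mathcal A_{n,p}$ be the class of positive radial pairs $(c,U)\in C^1(\mathbb R^n)\times C^2(\mathbb R^n)$ solving \eqref{eq:scalar} with $\log c$ and $rc'/c$ bounded. With $\inf\varnothing=\infty$, put
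\[
D_{\rm crit}(M)=\inf_{\substack{(c,U)\in\mathcal A_{n,p}\\ \mathcal R(c)\le M}}D(c),
\qquad d_*=2-\frac{N(p-1)}2.
\]
The quantitative form of \cite[Theorem~1.1]{DZ} states that, for large $M$,
\begin{equation}\label{eq:old}
C^{-1}M^{-(n/2+n/d_*-1)}\le D_{\rm crit}(M)-d_*\le C_\rho M^{-\rho},
\qquad \rho<\frac{n(2-d_*)}{4d_*}.
\end{equation}
The optimal asymptotics, for the equation and for systems, are posed there as an open problem. Our first result identifies an extremal coefficient for each ratio and shows that neither exponent in \eqref{eq:old} is the true one. Set
\[
c_{D,M}(r)=\min\bigl\{M,\max\{1,r^{-D}\}\bigr\}.
\]

\begin{theorem}\label{thm:scalar}
Assume \eqref{eq:range}.

{\rm(i)} Let $M\ge1$ and $D>0$. Equation \eqref{eq:scalar} with $c=c_{D,M}$ has a positive radial solution if and only if $D\ge D_{\rm crit}(M)$. The infimum $D_{\rm crit}(M)$ is never attained in $\mathcal A_{n,p}$. It is finite if and only if $M>M_0$, where $M_0>1$ is given by \eqref{eq:M0}.

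{\rm(ii)} With $I_p=\int_0^1[x(1-x)]^{2/(p-1)}\,dx$,
\[
\lim_{M\to\infty}M^{\frac{n-d_*}{2d_*}}\bigl(D_{\rm crit}(M)-d_*\bigr)
=\frac{2d_*(2-d_*)}{I_p\sqrt{n(n-2d_*)}}.
\]
\end{theorem}

For $n=3$ and $p=4$ the exponent is $5/2$, while \eqref{eq:old} places it between $9/4$ and $13/2$.

We next consider the system
\[
-\Delta u=|x|^\alpha a_0(|x|)v^p,\qquad -\Delta v=|x|^\beta b_0(|x|)u^q
\]
in the full range of \cite{DZ}, namely
\begin{equation}\label{eq:sysrange}
\begin{gathered}
n\ge3,\quad p,q>0,\quad pq>1,\quad A=2+\alpha>0,\quad B=2+\beta>0,\\
s=\frac{A+pB}{pq-1}<N,\qquad t=\frac{B+qA}{pq-1}<N,\\
\ell_0=\frac{n+\alpha}{p+1},\qquad m_0=\frac{n+\beta}{q+1},\qquad
\gamma_0=\ell_0+m_0-N>0.
\end{gathered}
\end{equation}
The last inequality is subcriticality. For the corresponding Liouville theorems see \cite{BG} in the radial case, \cite{O} in general, and \cite{HLZ} for variable coefficients. The class $\mathcal B$ consists of the positive radial quadruples solving the system off zero, with $u,v\in C(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$, with $a_0,b_0\in C^1((0,\infty))$, and with $\log a_0$, $\log b_0$, $ra_0'/a_0$, $rb_0'/b_0$ bounded. Put
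\[
\mathcal D(a_0,b_0)=\frac{D(a_0)}{p+1}+\frac{D(b_0)}{q+1},
\]
and let $\mathcal D^{sys}_{\rm crit}(M)$ be its infimum over the quadruples in $\mathcal B$ with $\mathcal R(a_0),\mathcal R(b_0)\le M$. In \cite[Section~4]{DZ} the gap $\mathcal D^{sys}_{\rm crit}(M)-\gamma_0$ is bounded below by a negative power of $M$ and above by $C/\log M$.

Condition \eqref{eq:sysrange} implies $\ell_0,m_0<N$. For $\ell\in J=[N-m_0,\ell_0]$ put $m=N-\ell$ and
\[
\begin{aligned}
\chi_a(\ell)&=(\ell_0-\ell)\Bigl(\frac1{\min\{\ell,qm\}}+\frac1{\min\{m,q\ell\}}\Bigr),\\
\chi_b(\ell)&=(m_0-m)\Bigl(\frac1{\min\{m,p\ell\}}+\frac1{\min\{\ell,pm\}}\Bigr).
\end{aligned}
\]
The one-sided derivatives of $\chi_a$ are negative and those of $\chi_b$ are positive. The two functions vanish at opposite ends of $J$, so they agree at exactly one point $\ell_*$. Set
\[
m_*=N-\ell_*,\qquad \Theta=1/\chi_a(\ell_*)=1/\chi_b(\ell_*).
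\]
We call the parameters \emph{resonant} if $\ell_*/m_*\in\{p,1/p,q,1/q\}$.

\begin{theorem}\label{thm:system}
Under \eqref{eq:sysrange} there is $C_*\in(0,\infty)$ such that
\[
\mathcal D^{sys}_{\rm crit}(M)-\gamma_0=(C_*+o(1))\,M^{-\Theta}\Lambda(M)
\qquad(M\to\infty),
\]
where $\Lambda$ is as follows.

{\rm(i)} If the parameters are not resonant, then $\Lambda=1$.

{\rm(ii)} If they are resonant and $p=q$, then $\Lambda=\log M$.

{\rm(iii)} If they are resonant and $p\ne q$, order the equations so that $\ell_*/m_*\in\{q,1/q\}$. Then
\[
\Lambda=\Bigl(\frac{\log M}{\log\log M}\Bigr)^{\vartheta},\qquad
\vartheta=\frac{\rho\,\chi_b'(\ell_*+)}{\chi_b'(\ell_*+)-\chi_a'(\ell_*+)},
\]
with $\rho=(p+1)\min\{1,q\}/(q+1)$ for $q\ne1$ and $\rho=p+1$ for $q=1$.
\end{theorem}

The proof expresses $C_*$ through the energy and the tail constants of one critical ground state. If the quotient of $\ell_0-\gamma_0/2$ by $m_0-\gamma_0/2$ and its reciprocal are both less than $\min\{p,q\}$, then (i) holds with
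\[
\Theta=\frac{N^2-(\ell_0-m_0)^2}{2N\gamma_0}.
\]
Both resonant cases occur. For $(n,p,q,\alpha,\beta)=(6,3,3,7,-1)$ the gap has order $M^{-3}\log M$. For $(8,3,1,6,-1)$ it has order $M^{-3}(\log M/\log\log M)^{24/11}$.

We take from \cite{DZ} the Pohozaev balance and the local compactness argument, and from Musina and Sreenadh~\cite{MS} the existence of critical ground states. We also need their uniqueness and nondegeneracy, including for weights that make them singular at zero. For the unweighted system these properties are proved in \cite{HV,FKP}, and the singular solutions were recently classified in~\cite{HJZZ}. Uniqueness when one power equals one is in \cite{MS}. Our argument adapts the energy ordering used for fourth-order equations by van den Berg~\cite{vdB} and by Frank and K\"onig~\cite{FK}.

All results concern radial solutions, and for systems we do not identify an extremal pair at each finite $M$. Section~\ref{sec:scalar} proves Theorem~\ref{thm:scalar}(i) by a comparison in the phase plane. Section~\ref{sec:orbits} describes the critical orbits of the system. Section~\ref{sec:gap} reduces the gap to a finite-dimensional minimum and proves Theorems~\ref{thm:system} and~\ref{thm:scalar}(ii).

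\section{Extremal coefficients for scalar equations}\label{sec:scalar}

Dots denote derivatives in $\tau=\log r$. In this section \eqref{eq:range} holds, and
\[
\mu=\frac2{p-1}\in(0,N),\qquad \varphi(y)=y(N-y),\qquad g(y)=(p-1)(\mu-y).
\]
The variables $y=-rU'/U$, $\zeta=r^2U^{p-1}$, $z=c\zeta$ and $d=-rc'/c$ satisfy
\begin{equation}\label{eq:phase}
\dot y=z-\varphi(y),\qquad \dot z=(g(y)-d)z,\qquad \dot\zeta=g(y)\zeta.
\end{equation}

\subsection{Connecting arcs}

Consider the $(y,z)$ flow with $d=0$. The regular Lane--Emden solution vanishes at a finite radius, and the Pohozaev identity gives $z>\frac{p+1}2\varphi(y)$ along it. Its orbit therefore contains a graph $\Sigma_u=\{z=z_u(y),\ 0<y<N\}$ with $z_u>\varphi$, $z_u(N)>0$ and $z_u(y)\sim ny$ at zero.

Follow the stable orbit of the saddle $(N,0)$ in $z>0$ backward as long as $\dot y>0$. It stays below $\Sigma_u$ and does not tend to the saddle $(0,0)$. Hence it meets the parabola $z=\varphi(y)$ or tends to the equilibrium $(\mu,\varphi(\mu))$. For $y>\mu$ the flow crosses the parabola downward. We thus obtain a graph
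\[
\Sigma_s=\{z=z_s(y),\ y_s\le y<N\},\qquad 0<y_s\le\mu,
\]
with $z_s(y_s)=\varphi(y_s)$ and $\varphi<z_s<z_u$ on $(y_s,N)$. Define
\begin{equation}\label{eq:M0}
M_0=z_u(\mu)/z_s(\mu).
\end{equation}

A \emph{$D$-orbit} is an orbit of \eqref{eq:phase} with $d\equiv D>0$. A \emph{$D$-arc} is a segment of a $D$-orbit from $\Sigma_u$ to $\Sigma_s$ on which $\dot y>0$, except possibly at the final point. Continue a $D$-arc of duration $T$ in both directions with $d=0$, and set $U=\exp(-\int_{-\infty}^{\log r}y)$, $c=zr^{-2}U^{1-p}$. After scaling, this is a positive entire solution with coefficient $c_{D,M}$, where $M=e^{DT}$.

\begin{lemma}\label{lem:arcs}
{\rm(a)} If $D_j\to D>0$, any sequence of $D_j$-arcs of bounded duration has a subsequence converging to a $D$-arc.

{\rm(b)} Suppose there is a $D$-arc of duration less than $T$. Then there is one of duration $T$, and there is $(c,U)\in\mathcal A_{n,p}$ with $D(c)<D$ and $\mathcal R(c)<e^{DT}$.
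\end{lemma}
\begin{proof}
(a) A limit segment joins the closures of $\Sigma_u$ and $\Sigma_s$ and has $\dot y\ge0$. It does not start at the equilibrium $(0,0)$. Thus $z>0$ along it, and it does not end at $(N,0)$. An interior zero of $\dot y$ would give $\dot z=\ddot y=0$, hence an equilibrium, which is impossible.

(b) Where $\dot y>0$, $D$-orbits cross $\Sigma_u$ and $\Sigma_s$ transversally and downward. Take an arc of duration less than $T$ and move its starting point slightly to the right on $\Sigma_u$. We claim that the new orbit is an arc of duration $T'<T$ ending with $\dot y>0$. If the old arc ends at $y>y_s$, this follows from transversality. Otherwise it ends on the parabola, with $\ddot y=\dot z<0$. The new orbit then first meets the parabola at a nearby time. It lies above the old one, so it does so at some $y>y_s$, and it has crossed $\Sigma_s$ before. This proves the claim.

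By (a), among the arcs of duration at most $T$ there is one with rightmost starting point. By the claim its duration is $T$.

Finally, start at the initial point of the transversal arc of duration $T'$ and use $d(\tau)=D'\pi(\tau/S)$. Here $D'<D$ is close to $D$, and $\pi\in C_c^\infty((0,1);[0,1])$ is close to one in $L^1$. As $S$ runs through a small fixed interval around $T'$, the state at time $S$ passes from one side of $\Sigma_s$ to the other. For some $S<T$ it lies on $\Sigma_s$, and this gives the pair $(c,U)$.
\end{proof}

\subsection{Comparison with an arbitrary coefficient}

Let $U$ be a positive radial entire solution with $c$ continuous and $1\le c\le M$. The flux formula $-r^{n-1}U'=\int_0^r\xi^{n-1}cU^p\,d\xi$ and positivity give
\[
0<y<N,\qquad \zeta\le ny,\qquad ny\le(M+o(1))\zeta\quad(\tau\to-\infty).
\]
Suppose that $(\bar z(y),\bar\zeta(y))$ describes an orbit of \eqref{eq:phase} with constant $d$ and $\bar z>\varphi$. Along our solution,
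\begin{equation}\label{eq:compzeta}
\frac d{d\tau}\log\frac{\zeta}{\bar\zeta(y)}=g(y)\frac{\bar z(y)-z}{\bar z(y)-\varphi(y)}.
\end{equation}
Let $\tau_0\le\infty$ be the first time at which $y=\mu$, and put $\zeta_0=\lim_{\tau\uparrow\tau_0}\zeta$. If $\tau_0=\infty$, then $g(y)>0$ is integrable at $+\infty$ because $\zeta$ is bounded. Since $\dot y$ is bounded, $y\to\mu$. The inequality $\dot y\ge\zeta-\varphi(y)$ then gives $\zeta_0\le\varphi(\mu)$.

\begin{lemma}\label{lem:barriers}
One has $M\zeta\ge z_u(y)$ for $\tau<\tau_0$, and $\zeta\le z_s(y)$ whenever $y\ge\mu$. In particular $M\ge M_0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:compzeta} with $\bar z=\bar\zeta=z_u$. Before $\tau_0$, the quotient $M\zeta/z_u(y)$ increases wherever it is less than one. If this happened at some time, its limit at $-\infty$ would be less than one. This contradicts $ny\le(M+o(1))\zeta$.

Suppose $\theta=\zeta/z_s(y)>1$ at a time when $y\ge\mu$. Then $\dot y>0$, so we may assume $y>\mu$. Formula \eqref{eq:compzeta} with $\bar z=\bar\zeta=z_s$ gives $\dot\theta\ge|g(y)|\theta(\theta-1)$, and $y$ keeps increasing. Thus $\theta$ blows up in finite time, contrary to $y<N$.

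Whether or not $\tau_0$ is finite, we obtain $z_u(\mu)/M\le\zeta_0\le z_s(\mu)$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Suppose in addition that $c$ is piecewise $C^1$ and $D(c)\le D$, with $D>0$. Then there is a $D$-arc of duration at most $D^{-1}\log M$. The duration is strictly smaller if $c\in C^1$ or $D(c)<D$.
\end{proposition}
\begin{proof}
If $\bar z>\varphi$ is the graph of a $D$-orbit, then
\[
\frac d{d\tau}\log\frac z{\bar z(y)}\ge(g(y)-D)\frac{\bar z(y)-z}{\bar z(y)-\varphi(y)}.
\]
Hence the inequality $z\ge\bar z(y)$ persists forward in time.

Put $z_0=z(\tau_0)$ if $\tau_0<\infty$, and $z_0=\varphi(\mu)$ otherwise. In both cases $z_0\ge\max\{\varphi(\mu),\zeta_0\}$. We compare with the $D$-orbit through
\[
y=\mu,\qquad \bar z=\bar z_0:=\min\{z_0,z_u(\mu)\},\qquad\bar\zeta=\zeta_0.
\]
Along it, $\bar c=\bar z/\bar\zeta$ is proportional to $e^{-D\tau}$. It suffices to find an arc on this orbit with $\bar c\le M$ at the start and $\bar c\ge1$ at the end.

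\smallskip\noindent\emph{The backward part.}
If $\bar z_0=z_u(\mu)$, the arc starts at $y=\mu$, where $\bar c\le M$ by Lemma~\ref{lem:barriers}. Otherwise $\bar z_0=z_0$, and we follow the orbit backward as long as $\varphi<\bar z<z_u$. It does enter this region when $z_0=\varphi(\mu)$, since then $\ddot y=-Dz_0<0$. We obtain a graph over an interval $(y_1,\mu)$, and
\begin{equation}\label{eq:below}
z\le\bar z(y)\qquad\hbox{whenever }\tau<\tau_0\hbox{ and }y>y_1.
\end{equation}
Indeed, otherwise the solution would stay on or above a strictly higher $D$-orbit. It would then reach $y=\mu$ in finite time with $z>z_0$.

Let $\tau_1\ge-\infty$ be the last time before $\tau_0$ at which $y=y_1$. By \eqref{eq:compzeta}, $\zeta/\bar\zeta(y)$ is nondecreasing on $(\tau_1,\tau_0)$, and it tends to one. Therefore $\bar c\le z_u(y)/\zeta\le M$. In particular the comparison orbit leaves the region in finite backward time, and $y_1>0$.

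It cannot leave through the parabola. That would require $g(y_1)>D$. Our solution would then have $\dot z>0$ until it first reaches $y=y_1$. During that time $\ddot y>0$ at every zero of $\dot y$, so $\dot y$ stays positive once it is positive. The solution would thus cross $y=y_1$ with $z>\varphi(y_1)=\bar z(y_1)$, contrary to \eqref{eq:below}. Hence the comparison orbit starts on $\Sigma_u$ with $\bar c\le M$.

If $\bar c=M$ there, then $\zeta=\bar\zeta(y)$ and $z=\bar z(y)$ on $(\tau_1,\tau_0)$. So $c$ leaves its maximum value $M$ with logarithmic slope $-D$. This is impossible if $c\in C^1$ or $D(c)<D$.

\smallskip\noindent\emph{The forward part.}
Suppose $\bar z_0\le z_s(\mu)$. The graph just constructed has $\bar z\ge z_s$ at $y=\max\{y_1,y_s\}$. It therefore meets $\Sigma_s$ at some $y\le\mu$, and there $\bar c\ge z_0/\zeta_0\ge1$.

Suppose $\bar z_0>z_s(\mu)$, so that $\tau_0<\infty$. Follow the orbit forward as long as $\bar z>z_s$. We have $z\ge\bar z(y)$, so our solution passes each value of $y$ no later than the comparison orbit. The latter thus stays in $y<N$. By \eqref{eq:compzeta}, $\zeta\ge\bar\zeta(y)$, whence $\bar c\ge z_s(y)/\zeta\ge1$. The orbit must then reach $\Sigma_s$ in finite time, with $\bar c\ge1$. As before, equality forces $c$ to arrive at its minimum value one with logarithmic slope $-D$.

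Since $z_s(\mu)<z_u(\mu)$, at least one of the two discussions of equality applies. This gives the strict assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}{\rm(i)}]
Suppose $c_{D,M}$ admits a positive radial solution. For each $D'>D$, the strict case of Proposition~\ref{prop:comparison} and Lemma~\ref{lem:arcs}(b) give $D_{\rm crit}(M)<D'$. Conversely, if $D>D_{\rm crit}(M)$, the same results give a $D$-arc of duration $D^{-1}\log M$. By Lemma~\ref{lem:arcs}(a), such an arc also exists for $D=D_{\rm crit}(M)$. This proves the equivalence.

The strict case also shows that every pair in $\mathcal A_{n,p}$ can be replaced by one with smaller defect and smaller ratio. So the infimum is not attained, and Lemma~\ref{lem:barriers} gives $\mathcal R(c)>M_0$ on $\mathcal A_{n,p}$.

If $M>M_0$, choose $y_1\in(\mu,N)$ with $z_u(y_1)<Mz_s(y_1)$. In the time variable $D\tau$, the $D$-orbit from $(y_1,z_u(y_1))$ converges as $D\to\infty$ to $y=y_1$, $z=z_u(y_1)e^{-D\tau}$. For large $D$ it gives an arc of duration less than $D^{-1}\log M$. Hence $D_{\rm crit}(M)<\infty$.
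\end{proof}

\begin{remark}
Lemma~\ref{lem:barriers} uses no derivative of $c$. Thus the inequalities $\lambda U^p\le-\Delta U\le U^p$ of \cite{T} have a positive radial entire solution for $0<\lambda<1/M_0$, and none for $\lambda>1/M_0$.
\end{remark}

\section{Critical orbits of weighted systems}\label{sec:orbits}

From now on \eqref{eq:sysrange} holds, and $c,C$ denote positive constants independent of $M$.

\subsection{Logarithmic variables and energy balance}

One has $pt=s+A$ and $qs=t+B$, and $\gamma_0>0$ is equivalent to $s+t>N$. Hence $\ell_0<t$ and $m_0<s$. For $\ell\in J$ put $d_a=(p+1)(\ell_0-\ell)$ and $d_b=(q+1)(m_0-m)$. Then $d_a/(p+1)+d_b/(q+1)=\gamma_0$ and
\begin{equation}\label{eq:exponents}
p(t-\ell)-d_a=s-m\in(0,\ell),\qquad q(s-m)-d_b=t-\ell\in(0,m).
\end{equation}

We recall from \cite[Lemmas~4.1 and~A.1, Proposition~4.2]{DZ} the following facts about a quadruple in $\mathcal B$. The excess $\delta=\mathcal D(a_0,b_0)-\gamma_0$ is positive. The functions $u,v$ are decreasing and are the Newton potentials of their sources. Moreover $u\ge c(\inf a_0)r^Av^p$ and $v\ge c(\inf b_0)r^Bu^q$. Hence $u\le Cr^{-s}$ and $v\le Cr^{-t}$, with $C$ depending only on the parameters and the two infima.

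Put $\epsilon=\delta/\gamma_0$. There is exactly one $\ell\in J$ with
\[
D(a_0)=(1+\epsilon)d_a,\qquad D(b_0)=(1+\epsilon)d_b.
\]
Regard all radial functions as functions of $\tau$, and set
\[
X=r^mu,\quad Y=r^\ell v,\quad F=r^{d_a}a_0,\quad G=r^{d_b}b_0,\quad Q=XY.
\]
With $\mathcal L_1=-(\partial_\tau-m)(\partial_\tau+\ell)$ and $\mathcal L_2=-(\partial_\tau-\ell)(\partial_\tau+m)$, the system reads
\begin{equation}\label{eq:XY}
\mathcal L_1X=FY^p,\qquad\mathcal L_2Y=GX^q.
\end{equation}
The potential representation is $X=\Gamma_1*(FY^p)$, $Y=\Gamma_2*(GX^q)$, where
\[
\Gamma_1(\tau)=\Gamma_2(-\tau)=N^{-1}\min\{e^{m\tau},e^{-\ell\tau}\},\qquad
\int\Gamma_1=\frac1{\ell m}.
\]
The functions $\widetilde F=e^{\epsilon d_a\tau}F$ and $\widetilde G=e^{\epsilon d_b\tau}G$ are nondecreasing. Differentiating the convolutions, and then restricting them to $[\tau,\tau+1]$, gives
\begin{equation}\label{eq:slopes}
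-\ell\le\frac{\dot X}X\le m,\qquad -m\le\frac{\dot Y}Y\le\ell,\qquad
FY^p\le CX,\qquad GX^q\le CY,
\end{equation}
uniformly for bounded $\epsilon$. By Fubini's theorem $\mathcal E:=\int FY^{p+1}=\int GX^{q+1}$. Define
\[
\begin{gathered}
P=\dot X\dot Y-\ell mXY+\frac{FY^{p+1}}{p+1}+\frac{GX^{q+1}}{q+1},\\
d\nu_a=\frac{Y^{p+1}}{p+1}e^{-\epsilon d_a\tau}d\widetilde F\ge0,\qquad
d\nu_b=\frac{X^{q+1}}{q+1}e^{-\epsilon d_b\tau}d\widetilde G\ge0.
\end{gathered}
\]
Then $\dot P=\dot FY^{p+1}/(p+1)+\dot GX^{q+1}/(q+1)$, and $|P|\le CQ\to0$ at both ends. Integration gives a form of the balance in \cite[Lemma~4.5]{DZ}:
\begin{equation}\label{eq:balance}
\nu_a(\mathbb R)+\nu_b(\mathbb R)=\delta\mathcal E,\qquad |P|\le\delta\mathcal E.
\end{equation}
We may translate $\tau$ and multiply $X,Y$ by positive constants. This preserves defects and ratios, and multiplies $P,Q,\mathcal E,\nu_a,\nu_b$ by a common factor. Reflection of $\tau$ exchanges $\ell$ and $m$ in \eqref{eq:XY}.

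\subsection{Classification at zero Pohozaev level}

We now let $F,G\ge0$ be constants. A positive solution of $\mathcal L_1X=f\ge0$ on $\mathbb R$ is the sum of $\Gamma_1*f$ and a nonnegative combination of $e^{m\tau}$ and $e^{-\ell\tau}$. So \eqref{eq:slopes} holds for every positive solution of \eqref{eq:XY}. If $FG>0$, it follows that $X,Y$ are bounded, and we may scale to $F=G=1$.

\begin{lemma}\label{lem:cone}
Let $V_1,V_2>0$ be continuous, and let $(\xi,\eta)\ne0$ be a bounded solution of $\mathcal L_1\xi=V_1\eta$, $\mathcal L_2\eta=V_2\xi$ on $\mathbb R$. If $\lambda_1\in[-m,\ell]$ and $\lambda_2\in[-\ell,m]$, then at every point
\[
\xi\eta>0\qquad\hbox{or}\qquad(\dot\xi+\lambda_1\xi)(\dot\eta+\lambda_2\eta)>0.
\]
\end{lemma}
\begin{proof}
Suppose both fail at some point. After a change of sign and a reflection, $\xi\ge0\ge\eta$ and $\dot\xi+\lambda_1\xi\ge0\ge\dot\eta+\lambda_2\eta$ there. Put $\xi_1=\dot\xi+\ell\xi$ and $\eta_1=\dot\eta+m\eta$. Then
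\[
\dot\xi_1=m\xi_1-V_1\eta,\qquad\dot\eta_1=\ell\eta_1-V_2\xi.
\]
Thus $(\xi,\xi_1,-\eta,-\eta_1)$ solves an irreducible cooperative system with nonnegative nonzero data. All four components become positive. Hence $\xi_1\ge ce^{m\tau}$ for large $\tau$, and $\xi$ is unbounded.
\end{proof}

\begin{proposition}\label{prop:ground}
Let $\ell\in J$ and let $F,G\ge0$ be constants.

{\rm(a)} If $F=G=1$, then \eqref{eq:XY} has exactly one positive solution $(X_*,Y_*)$ with $P=0$, up to translation. Each component tends to zero at $\pm\infty$, and its only critical point is a nondegenerate maximum. Every solution of the linearized system which vanishes at $\pm\infty$ with its first derivatives is a multiple of $(\dot X_*,\dot Y_*)$.

{\rm(b)} If $FG=0$, then for every positive solution with $P=0$ the derivatives $\dot X,\dot Y$ have the same constant strict sign, and $|\dot Q|\ge\min\{\ell,m\}Q$.
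\end{proposition}
\begin{proof}
(a) By \cite[Theorems~2.1 and~2.6, Remark~2.3]{MS}, for $\ell,m,p,q>0$ and $pq>1$ there is a positive solution which vanishes at $\pm\infty$ with its first derivatives. It has $P=0$.

Let $(X,Y)$ be any positive solution with $P=0$, and put
\[
W(X,Y)=\frac{Y^{p+1}}{p+1}+\frac{X^{q+1}}{q+1}-\ell mXY.
\]
Since $pq>1$, $W<0$ wherever $Y^p\le\ell mX$ and $X^q\le\ell mY$. In particular the solution is not constant. At a critical point of $X$ we have $W=0$. Apply Lemma~\ref{lem:cone} there to $(\dot X,\dot Y)$, with $\lambda_2=m-\ell$. It gives $(\ell mX-Y^p)(\ell mY-X^q)>0$. Hence $(X,Y)$ lies in
\[
\Omega=\{Y^p>\ell mX,\ X^q>\ell mY\},
\]
and $\ddot X<0$. The same argument applies to $Y$. Both components are thus monotone near $\pm\infty$. They converge to equilibria with $P=0$, that is, to zero.

Take two such solutions, both with $\dot X(0)=0$. If their difference $(\xi,\eta)$ is nonzero, Lemma~\ref{lem:cone} with $\lambda_1=0$ gives $\xi(0)\eta(0)>0$. Their values at zero are then two strictly ordered zeros of $W$ in $\Omega$. But $\Omega$ is convex in $(\log X,\log Y)$, and both partial derivatives of $W$ are positive on it. This contradiction proves uniqueness.

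For solutions of the linearized system put $\xi^\sharp=\dot\xi-\frac{m-\ell}2\xi$ and $\eta^\sharp=\dot\eta+\frac{m-\ell}2\eta$. For any two of them the Wronskian
\[
\xi_1^\sharp\eta_2-\xi_1\eta_2^\sharp-\xi_2^\sharp\eta_1+\xi_2\eta_1^\sharp
\]
is constant, so it is zero if both decay. By Lemma~\ref{lem:cone}, a decaying solution is determined by $(\xi,\xi^\sharp)(0)$. If there were two independent ones, we could take their data to be $(0,1)$ and $(1,0)$. The lemma would give $\eta_1^\sharp(0)>0$ and $\eta_2(0)>0$, and the Wronskian would be positive.

(b) Say $F=0$, so that $X=c_0e^{m\tau}+c_1e^{-\ell\tau}$ with $c_0,c_1\ge0$. If $c_0c_1>0$, then $Y\ge\Gamma_2*(GX^q)$ gives $\ell mY\ge GX^q$ at the minimum of $X$, and $P<0$ there. After a reflection we may therefore assume $X=c_0e^{m\tau}$. Now $P=0$ reads $\ell Y-\dot Y=c_2e^{qm\tau}$ with $c_2\ge0$. By positivity,
\[
Y=c_3e^{\ell\tau}+e^{qm\tau}\int_0^\infty c_2e^{(qm-\ell)\sigma}d\sigma,\qquad c_3\ge0.
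\]
Thus $\dot Y>0$ and $\dot Q\ge mQ$.
\end{proof}

We call $(X_*,Y_*)$, translated so that $\dot X_*(0)=0$, the \emph{ground state}.

\subsection{The four tails}

Each component has a harmonic rate $h_i$ and a forced rate $f_i$ at each end:
\[
\begin{array}{c|cccc}
i&a-&a+&b-&b+\\ \hline
\hbox{tail}&Y(-T)&Y(T)&X(-T)&X(T)\\
e_i&p+1&p+1&q+1&q+1\\
(h_i,f_i)&(\ell,qm)&(m,q\ell)&(m,p\ell)&(\ell,pm)
\end{array}
\]
Put $k_i=e_i\min\{h_i,f_i\}$. Then $\chi_a=d_a/k_{a-}+d_a/k_{a+}$, and likewise for $b$. By \eqref{eq:exponents}, $\min\{m,q\ell\}>t-\ell>\ell_0-\ell$. So $k_{a+}>d_a$, and similarly $k_{b+}>d_b$.

Call the tail $i$ \emph{fast} if $h_i<f_i$. Its \emph{partner} $i'$ is the other tail at the same end. Since $pq>1$,
\begin{equation}\label{eq:partner}
\hbox{if $i$ is not fast, then $i'$ is fast and $k_{i'}<k_i$.}
\end{equation}
One model function covers all cases:
\[
\psi_i(\ell,T)=e^{-\min\{h_i,f_i\}T}\omega_i(\ell,T),\qquad
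\omega_i(\ell,T)=\int_0^Te^{-|h_i-f_i|\sigma}d\sigma.
\]
It satisfies
\begin{equation}\label{eq:psi}
\partial_T\log\psi_i^{e_i}=-k_i+O(1/T).
\end{equation}

We need two convolution estimates, which we state for $\Gamma_2$ and the right end. Write $f\preceq g$ if $f\le C(1+\tau)^Cg$ for $\tau\ge0$. If $f\ge0$ and $g$ is a finite positive combination of functions $e^{-\lambda\tau}$ with $\lambda\ge0$, direct integration gives
\begin{equation}\label{eq:conv1}
f\preceq g\quad\Longrightarrow\quad
\Gamma_2*f\preceq g+\Bigl(g(0)+\sup_{\tau\le0}f\Bigr)e^{-m\tau}.
\end{equation}
Next let $T\to\infty$, and let $\ell$ tend to a value at which $a+$ is not fast. Then $e^{-mT}=o(\psi_{a+})$ and $e^{-q\ell T}=(m-q\ell+o(1))\psi_{a+}$. Therefore
\begin{equation}\label{eq:conv2}
\int_0^\infty\Gamma_2(T-\sigma)e^{-q\ell\sigma}d\sigma
=\frac1N\Bigl(\psi_{a+}+\frac{e^{-q\ell T}}{(q+1)\ell}\Bigr)
=\frac{1+o(1)}{(q+1)\ell}\,\psi_{a+}(\ell,T).
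\end{equation}
For fixed $R$, a bounded source on $\sigma\le R$ contributes $o(\psi_{a+})$. The part $\sigma\ge T+R$ of the integral is $O(e^{-\ell R}\psi_{a+})$.

\begin{lemma}\label{lem:tails}
As $T\to\infty$, the $i$th tail of the ground state equals $(c_i+o(1))\psi_i(\ell,T)$, with $0<c_i<\infty$.
\end{lemma}
\begin{proof}
Translate points $\tau_j\to\infty$ to zero and scale so that $X(0)=Y(0)=1$. By \eqref{eq:slopes}, a subsequence converges to a positive nonincreasing solution with constant coefficients and $P=0$. It must be of type (b) in Proposition~\ref{prop:ground}. Hence $Q$ decays exponentially, and by \eqref{eq:slopes} so do $X_*$ and $Y_*$.

Since $pq>1$, finitely many applications of \eqref{eq:conv1} give $X_*\preceq e^{-\min\{\ell,pm\}\tau}$. If $a+$ is fast, then $q\min\{\ell,pm\}>m$, so
\[
e^{mT}Y_*(T)\longrightarrow\hat c_{a+}:=\frac1N\int_{\mathbb R}e^{m\sigma}X_*^q\,d\sigma<\infty,
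\qquad c_{a+}=(q\ell-m)\hat c_{a+}.
\]
Define $\hat c_i$ in the same way for every fast tail. If $a+$ is not fast, \eqref{eq:partner} and \eqref{eq:conv2} give $c_{a+}=\hat c_{b+}^{\,q}/((q+1)\ell)$. The other tails are symmetric.
\end{proof}

\section{Sharp asymptotics of the fixed-ratio gap}\label{sec:gap}

We work along an arbitrary sequence $M\to\infty$ and suppress its index. Put $L=\log M$. Define, with all quantities evaluated at $\ell_*$,
\[
E_*=\int Y_*^{p+1},\qquad
K_{a\pm}=\frac{d_a\,c_{a\pm}^{p+1}}{(p+1)(k_{a\pm}\mp d_a)E_*},\qquad
K_{b\pm}=\frac{d_b\,c_{b\pm}^{q+1}}{(q+1)(k_{b\pm}\mp d_b)E_*}.
\]
For $\ell\in J$ and $T=(T_{a-},T_{a+},T_{b-},T_{b+})$ set
\[
\Phi(\ell,T)=\sum_iK_i\,\psi_i(\ell,T_i)^{e_i}.
\]
A sequence $(\ell,T)$ is \emph{balanced} if
\[
\ell\to\ell_*,\quad \frac{T_i}L\to\frac{\Theta}{k_i(\ell_*)},\quad
d_a(T_{a-}+T_{a+})\le L,\quad d_b(T_{b-}+T_{b+})\le L.
\]
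Here $d_a,d_b$ are evaluated at $\ell$. We show that the gap is asymptotic to the least value of $\Phi$ along balanced sequences.

\subsection{The reduced minimum}

\begin{lemma}\label{lem:reduced}
There is $C_*\in(0,\infty)$ such that $\Phi\ge(C_*+o(1))M^{-\Theta}\Lambda(M)$ along every balanced sequence, with equality along some balanced sequence.
\end{lemma}
\begin{proof}
The function $\omega_i$ is increasing and concave in $T$ and vanishes at zero. Hence, along balanced sequences,
\[
\Phi=(1+o(1))\sum_i\widetilde K_ie^{-k_iT_i},\qquad
\widetilde K_i=K_i\,\omega_i\bigl(\ell,\Theta L/k_i(\ell_*)\bigr)^{e_i}\in[c,CL^C].
\]
The weights $w_{a\pm}=d_a/(k_{a\pm}\chi_a)$ have sum one. The constraint and the weighted arithmetic--geometric mean inequality give
\[
\sum_\pm\widetilde K_{a\pm}e^{-k_{a\pm}T_{a\pm}}\ge
\Psi_a(\ell):=e^{-L/\chi_a(\ell)}\prod_\pm\bigl(\widetilde K_{a\pm}/w_{a\pm}\bigr)^{w_{a\pm}}.
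\]
Equality holds for a choice $T_{a\pm}=L/(\chi_ak_{a\pm})+O(\log L)$ which satisfies the constraint. The same is true for $b$. It remains to minimize $\Psi_a+\Psi_b$ near $\ell_*$.

Write $\ell=\ell_*+x/L$. Comparison with $x=0$ restricts the minimizer to $|x|\le C\log L$. In this range the weights may be evaluated at $\ell_*$, and
\[
L/\chi_a=\Theta L+\beta_ax+o(1),\qquad L/\chi_b=\Theta L-\beta_bx+o(1).
\]
Here $\beta_a=-\Theta^2\chi_a'(\ell_*\pm)>0$ and $\beta_b=\Theta^2\chi_b'(\ell_*\pm)>0$, the sign being that of $x$.

Call $i$ resonant if $h_i=f_i$ at $\ell_*$. For the other tails, $\widetilde K_i$ tends to a positive constant. For resonant $i$ one has $|h_i-f_i|=e_i|x|/L$, so
\[
\omega_i=L\int_0^{\Theta/k_i(\ell_*)}e^{-e_i|x|\sigma}d\sigma.
\]
Let $\rho_a$ be the sum of $e_iw_i$ over the resonant tails among $a\pm$, and define $\rho_b$ likewise. Then, uniformly in our range,
\begin{equation}\label{eq:reduced}
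M^\Theta(\Psi_a+\Psi_b)=(1+o(1))\bigl[L^{\rho_a}g_a(x)e^{-\beta_ax}+L^{\rho_b}g_b(x)e^{\beta_bx}\bigr].
\end{equation}
The function $g_a$ is positive, continuous and independent of $L$, and $|x|^{\rho_a}g_a(x)$ has a positive limit at infinity. It is constant if $\rho_a=0$. The same holds for $g_b$.

One has $\rho_a>0$ exactly when $\ell_*/m_*\in\{q,1/q\}$, and then $\rho_a$ is given by the formula for $\rho$ in Theorem~\ref{thm:system}(iii). Likewise $\rho_b>0$ exactly when $\ell_*/m_*\in\{p,1/p\}$. So $\rho_a=\rho_b=0$ in case (i), and $\rho_a=\rho_b=1$ in case (ii). In both cases
\[
C_*=\min_{x\in\mathbb R}\bigl(g_a(x)e^{-\beta_ax}+g_b(x)e^{\beta_bx}\bigr).
\]

In case (iii), $\rho_a=\rho$ and $\rho_b=0$. The minimizer is $(1+o(1))x_0$, where $x_0=\rho\log L/(\beta_a+\beta_b)$ with right derivatives. Indeed, elsewhere one term in \eqref{eq:reduced} exceeds the value at $x_0$ by a power of $L$. For such $x$, $g_a=(C+o(1))(\log L)^{-\rho}$. The minimum of $C(L/\log L)^\rho e^{-\beta_ax}+g_be^{\beta_bx}$ is attained in the same range. It is a positive constant times $(L/\log L)^{\rho\beta_b/(\beta_a+\beta_b)}=\Lambda(M)$.
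\end{proof}

\subsection{The lower bound}

By \eqref{eq:balance}, $\delta$ is a weighted variation of the coefficients divided by the energy. Near-threshold sequences can carry several profiles and diffuse energy~\cite[Section~3]{DZ}. We must exclude this when the ratio is almost optimal.

\begin{proposition}\label{prop:lower}
Consider quadruples in $\mathcal B$ with both ratios at most $M$ and $\delta\le M^{-\Theta+o(1)}$. Along a subsequence there is a balanced $(\ell,T)$ with $\delta\ge(1-o(1))\Phi(\ell,T)$.
\end{proposition}
\begin{proof}
Let $\ell$ be attached to the quadruple as in Section~\ref{sec:orbits}. We pass to subsequences freely and assume $\ell\to\ell_\infty$. Put $Z=\max Q$.

\smallskip\noindent\emph{A rough energy bound.}
By scaling and dilation assume $\inf a_0=\inf b_0=1$ and $\max\{\sup u,\sup v\}=1$, say $\sup v=1$. Then $v\ge1-CMr^B$ and $u\ge cr^Av^p$, so $Z\ge M^{-C}$. Also $Q\le\min\{r^N,Cr^{N-s-t}\}$. Thus $Q/Z\le\min\{1,M^Ce^{-c|\tau|}\}$. With \eqref{eq:slopes} this gives the invariant bounds
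\begin{equation}\label{eq:rough}
\mathcal E\le CLZ,\qquad\int_{\{Q\le Z/L^2\}}Q\,d\tau\le CZ/L.
\end{equation}

\smallskip\noindent\emph{Local limits.}
Take points at which $Q\ge ZM^{-\Theta/2}$. Translate them to zero and scale so that $X(0)=Y(0)=1$. Then $\delta\mathcal E\to0$. By \eqref{eq:slopes}, $X,Y$ are locally bounded above and below, and $F,G$ are locally bounded. By \eqref{eq:balance}, $P$ and the local variations of $\widetilde F,\widetilde G$ tend to zero. So $F,G$ converge locally uniformly to constants, and $(X,Y)$ converges in $C^2_{\rm loc}$ to a solution described, up to scaling, by Proposition~\ref{prop:ground}.

A \emph{peak} is a critical point of $Q$ with $Q\ge Z/L^2$. At peaks the limit cannot be of type (b). Hence the invariant quantity
\begin{equation}\label{eq:invariant}
F^{q+1}G^{p+1}Q^{pq-1}=(FY^p/X)^{q+1}(GX^q/Y)^{p+1}
\end{equation}
lies between positive constants there. We may also \emph{normalize at a peak}: after a further bounded translation and scaling, $F(0)=G(0)=1$ and $(X,Y)$ converges to the ground state for $\ell_\infty$. In this normalization $\delta\mathcal E\le M^{-\Theta+o(1)}$.

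\smallskip\noindent\emph{The exponent.}
Normalize at any sequence of peaks and fix $0<\theta<\Theta$. Evaluate $k_i$ and fastness at $\ell_\infty$. We claim that
\begin{equation}\label{eq:flat}
F\to1\hbox{ uniformly on }[-\theta L/k_{a-},\,\theta L/k_{a+}],
\end{equation}
and likewise for $G$. Consider the tail $a+$. If it is fast, \eqref{eq:slopes} gives $Y\ge ce^{-m\tau}$. So $Y^{p+1}\ge M^{-\theta-o(1)}$ on $[0,\theta L/k_{a+}]$. By \eqref{eq:balance} and $\epsilon L\to0$, the variation of $\widetilde F$ there tends to zero, and $F\to1$. This settles all fast tails. If $a+$ is not fast, then $G\to1$ on a longer interval by \eqref{eq:partner}. Thus $Y\ge cGX^q\ge ce^{-q\ell\tau}$, and we conclude as before.

Since $a_0=e^{-d_a\tau}F$ and $\theta<\Theta$ is arbitrary, the value $\bar a$ of $a_0$ at the peak satisfies
\begin{equation}\label{eq:windows}
\log\frac{\sup a_0}{\bar a}\ge\Bigl(\frac{\Theta d_a}{k_{a-}}-o(1)\Bigr)L,\qquad
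\log\frac{\bar a}{\inf a_0}\ge\Bigl(\frac{\Theta d_a}{k_{a+}}-o(1)\Bigr)L.
\end{equation}
The left sides have sum at most $L$. So $\chi_a(\ell_\infty)\le1/\Theta$, and likewise $\chi_b(\ell_\infty)\le1/\Theta$. This forces $\ell_\infty=\ell_*$. Consequently both inequalities in \eqref{eq:windows}, and those for $b_0$, are equalities up to $o(L)$.

The values of $a_0$ at any two peaks therefore differ by a factor $M^{o(1)}$. The same holds for $b_0$ and $Q$. By \eqref{eq:invariant}, any two peaks are at distance $o(L)$.

\smallskip\noindent\emph{Convergence of the energy.}
From now on normalize at a maximum of $Q$. Since $|\dot Q|\le NQ$, local limits exist at all points of $[-\eta_0L,\eta_0L]$ for a small fixed $\eta_0>0$. No component of a limit has a critical point with nonnegative second derivative. So, for large $M$, neither $X$ nor $Y$ has a local minimum in this interval. Both are thus nonincreasing on $[R,\eta_0L]$ for some fixed $R$.

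A local limit at points of this interval tending to infinity is nonincreasing on $(-\infty,0]$, so it is of type (b). Enlarging $R$, we obtain $\dot Q\le-cQ$ on $[R,\eta_0L]$. The left side is symmetric, so $Q\le Ce^{-c|\tau|}$ for $|\tau|\le\eta_0L$. Outside this interval $Q<Z/L^2$, since otherwise there would be a peak there. Now \eqref{eq:slopes}, \eqref{eq:rough} and dominated convergence give $\mathcal E\to E_*$.

\smallskip\noindent\emph{The contribution of each tail.}
Define $T_{a\pm}$ by $\sup a_0=e^{d_aT_{a-}}$ and $\inf a_0=e^{-d_aT_{a+}}$, and define $T_{b\pm}$ likewise. By the equalities in \eqref{eq:windows}, $(\ell,T)$ is balanced. For fixed $R$,
\[
Y(\tau)\ge(c_{a+}-o(1))\psi_{a+}(\ell,\tau)\qquad(\sqrt L\le\tau\le T_{a+}+R).
\]
For a fast tail this follows from local convergence and the monotonicity of $e^{m\tau}Y$. Otherwise insert the corresponding lower bound for $e^{\ell\tau}X$ into $Y=\Gamma_2*(GX^q)$, and use \eqref{eq:partner}, \eqref{eq:flat} for $G$, and \eqref{eq:conv2}. On $[0,\sqrt L]$ one has $Y\ge M^{-o(1)}$.

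Write $k=k_{a+}$ and $\phi=(c_{a+}\psi_{a+}(\ell,T_{a+}))^{p+1}$. By \eqref{eq:psi},
\[
Y^{p+1}\ge(1-o(1))\,\phi\,e^{-k(\tau-T_{a+})_+}\quad\hbox{on }[0,T_{a+}+R].
\]
Also $\widetilde F(0)=1$ and $\widetilde F(T_{a+}+\sigma)\ge e^{d_a\sigma}$. Integration by parts yields
\[
(p+1)\,\nu_a((0,\infty))\ge(1-o(1))\,\phi\int_0^Rke^{-k\sigma}(e^{d_a\sigma}-1)\,d\sigma.
\]
As $R\to\infty$ the integral tends to $d_a/(k_{a+}-d_a)$. On the left side, $\widetilde F(-T_{a-}-\sigma)\le e^{-d_a\sigma}$. The same argument, with $1-e^{-d_a\sigma}$ in the integral, gives the factor $d_a/(k_{a-}+d_a)$. Add the four contributions and divide \eqref{eq:balance} by $\mathcal E$.
\end{proof}

\subsection{The matching construction}

\begin{proposition}\label{prop:upper}
Let $(\ell,T)$ be balanced. For large $M$ there is a quadruple in $\mathcal B$ with both ratios at most $M$ and $\delta\le(1+o(1))\Phi(\ell,T)$.
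\end{proposition}
\begin{proof}
Choose a smooth $\pi_a:\mathbb R\to[0,1]$ equal to one on $[-T_{a-}+2/L,\,T_{a+}-2/L]$ and supported in $[-T_{a-}+1/L,\,T_{a+}-1/L]$. For a small unknown $\epsilon$ put
\[
a_0=\exp\Bigl(-(1+\epsilon)d_a\int_0^\tau\pi_a\Bigr),\qquad F=e^{d_a\tau}a_0.
\]
Define $\pi_b,b_0,G$ in the same way. Then $F\le e^{d_a\tau}$ for $\tau\ge0$, $F\le e^{C|\epsilon\tau|}$ for $\tau\le0$, and $|\partial_\epsilon F|\le C|\tau|F$.

\smallskip\noindent\emph{Existence.}
In this step order the equations so that $p>1$. For a small fixed $\kappa>0$, let $\mathcal X$ be the space of continuous functions with finite norm
\[
\|Y\|=\sup|Y|/\varpi,\qquad\varpi=\min\{e^{\kappa\tau},e^{-(t-\ell_*+\kappa)\tau}\}.
\]
The ground state for $\ell_*$ has $Y_*,\dot Y_*\in\mathcal X$. We seek a fixed point of
\[
S(Y,\epsilon)=\Gamma_2*(GX^q),\qquad X=\Gamma_1*(F|Y|^p).
\]
Let $\|Y\|\le C$. By \eqref{eq:exponents}, $F|Y|^p$ and $X$ decay at the rates $p\kappa$ on the left and $s-m+p\kappa$ on the right. Then $GX^q$ decays at the rates $pq\kappa$ and $t-\ell+pq\kappa$. These rates hold up to errors $O(|\epsilon|+|\ell-\ell_*|)$. Since $pq>1$,
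\begin{equation}\label{eq:gain}
GX^q\le C\varpi e^{-c|\tau|}.
\end{equation}
The variation $\xi$ of $X$ in a direction $\eta\in\mathcal X$ satisfies, by H\"older's inequality,
\[
X^{q-1}|\xi|\le pX^{q-1/p}\bigl(\Gamma_1*(F|\eta|^p)\bigr)^{1/p}.
\]
As $q>1/p$, the derivatives of $GX^q$ in $Y$ and $\epsilon$ also obey \eqref{eq:gain}.

Hence the part $|\tau|>R$ of the source $GX^q$ contributes $O(e^{-cR})$ in norm to $S$ and its derivative. On $[-R,R]$, $X$ is bounded below for $Y$ near $Y_*$. It follows that $S$ is $C^1$ near $(Y_*,0)$. Moreover, as $M\to\infty$ and $(Y,\epsilon)\to(Y_*,0)$, we have $S\to Y_*$, and $DS$ converges in norm to an operator $S'$. This limit is the derivative at $(Y_*,0)$ of the map with $\ell=\ell_*$ and $\pi_a=\pi_b=1$. It is compact by the Arzel\`a--Ascoli theorem.

Suppose $\eta=S'(\eta,\epsilon')$. Then $\eta$ and the corresponding $\xi$ decay exponentially with their derivatives, and
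\[
\mathcal L_1\xi=pY_*^{p-1}\eta-\epsilon'd_a\tau Y_*^p,\qquad
\mathcal L_2\eta=qX_*^{q-1}\xi-\epsilon'd_b\tau X_*^q.
\]
Multiply by $\dot Y_*$ and $\dot X_*$ respectively, integrate and add. Since $\mathcal L_1^*=\mathcal L_2$, the result is $\epsilon'\gamma_0E_*=0$. So $\epsilon'=0$, and $\eta\in\mathbb R\dot Y_*$ by Proposition~\ref{prop:ground}.

Let $\mathcal X_1$ be a closed complement of $\mathbb R\dot Y_*$. The map $(\eta,\epsilon')\mapsto\eta-S'(\eta,\epsilon')$ from $\mathcal X_1\times\mathbb R$ to $\mathcal X$ is injective and Fredholm of index zero, hence invertible. The contraction principle gives, for large $M$, solutions of $Y=S(Y,\epsilon)$ with $(Y,\epsilon)\to(Y_*,0)$. They have $X,Y>0$.

\smallskip\noindent\emph{Admissibility.}
The functions $u=r^{-m}X$ and $v=r^{-\ell}Y$ are the Newton potentials of their sources. Near zero, $v=O(r^{-t+\lambda})$ with $\lambda=t-\ell>0$. For fixed $M$ the coefficients are bounded. Each passage through the two equations replaces $\lambda$ by $pq\lambda$, up to logarithms, until $u$ and $v$ are bounded. They are then continuous and positive at zero.

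The quadruple thus lies in $\mathcal B$, with $\delta=\epsilon\gamma_0>0$ and
\[
d\nu_a=\frac{(1+\epsilon)d_a}{p+1}(1-\pi_a)FY^{p+1}d\tau.
\]
Both energy densities are at most $Ce^{-c|\tau|}$. So $\mathcal E\to E_*$, and \eqref{eq:balance} gives $\epsilon\le M^{-c}$. Therefore $\log\mathcal R(a_0)\le(1+\epsilon)(L-2d_a/L)\le L$. Also, for $\tau\ge0$,
\begin{equation}\label{eq:Fbound}
F(\pm\tau)\le(1+o(1))\,e^{\pm d_a(\tau-T_{a\pm})_+}.
\end{equation}
The same statements hold for $b_0$ and $G$.

\smallskip\noindent\emph{Rough bounds on the right.}
For $\tau\ge0$ put
\[
\begin{gathered}
\bar F=e^{d_a(\tau-T_{a+})_+},\qquad\bar G=e^{d_b(\tau-T_{b+})_+},\\
\bar X=e^{-\ell\tau}+\bar Fe^{-pm\tau},\qquad\bar Y=e^{-m\tau}+\bar Ge^{-q\ell\tau}.
\end{gathered}
\]
Each of $\bar X,\bar Y$ is comparable to a sum of three decaying exponentials with coefficients at most one. By \eqref{eq:exponents}, $q(pm-d_a)-d_b=m+(pq-1)(N-t)$. With the symmetric identity this gives
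\[
\bar G\bar X^q\le C\bigl(\bar Ge^{-q\ell\tau}+e^{-(m+c)\tau}\bigr),\qquad
\bar F\bar Y^p\le C\bigl(\bar Fe^{-pm\tau}+e^{-(\ell+c)\tau}\bigr).
\]
By \eqref{eq:conv1}, a bound $Y\preceq\bar Y+e^{-(t-\ell+\lambda)\tau}$ implies $X\preceq\bar X+e^{-(s-m+p\lambda)\tau}$. This in turn implies the first bound with $pq\lambda$ in place of $\lambda$. Starting from $\lambda=\kappa/2$, finitely many steps give $X\preceq\bar X$ and $Y\preceq\bar Y$. Consequently
\begin{equation}\label{eq:source}
GX^q\preceq e^{-q\ell\tau}+e^{-(m+c)\tau}+\Xi,\qquad\Xi=e^{d_b(\tau-T_{b+})-q\ell\tau}.
\end{equation}

We claim that, for a small fixed $\eta_0>0$,
\begin{equation}\label{eq:Xi}
\Xi\le M^{-c}e^{-\min\{m,q\ell\}\tau}\quad\hbox{on }I_a=[0,T_{a+}+\eta_0L].
\end{equation}
The exponents are affine in $\tau$, and the inequality is clear at zero. It therefore suffices to check that, at $\ell_*$,
\[
d_b\Bigl(1-\frac{k_{a+}}{k_{b+}}\Bigr)<(q\ell-m)_+.
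\]
If $a+$ is not fast, the left side is negative by \eqref{eq:partner}. If $a+$ is fast, the right side is positive, and we may assume $k_{b+}>k_{a+}$. Since $d_b<k_{b+}\le q\ell+pm$ and $k_{a+}=(p+1)m$, the left side is then less than $k_{b+}-k_{a+}\le q\ell-m$. This proves \eqref{eq:Xi}. By \eqref{eq:conv1}, a source $f\preceq\Xi$ supported in $\tau\ge0$ contributes $o(\psi_{a+})$ to $Y$ on $I_a\cap[1,\infty)$.

\smallskip\noindent\emph{Sharp bounds on the right.}
Suppose $a+$ is fast. By \eqref{eq:source}, after a source $f\preceq\Xi$ is removed from $GX^q$, the rest is at most $Ce^{-(m+c)\tau}$ for $\tau\ge0$. Since $\Gamma_2(\tau-\sigma)\le N^{-1}e^{-m(\tau-\sigma)}$, dominated convergence and \eqref{eq:Xi} give
\[
Y\le(\hat c_{a+}+o(1))e^{-m\tau}\quad\hbox{on }I_a.
\]
Suppose $a+$ is not fast. The preceding bound for its partner gives $GX^q\le(\hat c_{b+}^{\,q}+o(1))e^{-q\ell\tau}$ on $[0,T_{b+}]$. Beyond $T_{b+}$, \eqref{eq:source} reduces to $GX^q\preceq\Xi$. So \eqref{eq:conv2} applies. In both cases,
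\[
Y\le(c_{a+}+o(1))\psi_{a+}(\ell,\tau)\quad\hbox{on }[T_{a+}-1,\,T_{a+}+\eta_0L].
\]
Put $\phi=(c_{a+}\psi_{a+}(\ell,T_{a+}))^{p+1}$. By \eqref{eq:psi} and \eqref{eq:Fbound},
\[
\int_{I_a}(1-\pi_a)FY^{p+1}d\tau\le(1+o(1))\frac{\phi}{k_{a+}-d_a}.
\]
By \eqref{eq:Xi}, $\bar F\bar Y^{p+1}\le C\phi$ at $T_{a+}$. Since $m$ and $q\ell-d_b$ exceed $t-\ell$, the logarithmic derivative of $\bar F\bar Y^{p+1}$ is at most $(p+1)(\ell_0-t)<0$. The integral to the right of $I_a$ is therefore $O(L^CM^{-c}\phi)$. Thus
\[
\nu_a((0,\infty))\le(1+o(1))E_*K_{a+}\psi_{a+}(\ell,T_{a+})^{p+1}.
\]
The tail $b+$ is symmetric.

\smallskip\noindent\emph{The left tails.}
For $\tau\le0$ one has $F,G\le1+o(1)$. After reflection the preceding argument applies with $\bar F=\bar G=1$ and $\Xi=0$. The iteration now improves $e^{-\lambda\tau}$ to $e^{-pq\lambda\tau}$. It gives $Y(-\tau)\le(c_{a-}+o(1))\psi_{a-}(\ell,\tau)$ for all $\tau\ge T_{a-}-1$. By \eqref{eq:psi} and \eqref{eq:Fbound}, integration produces the factor $1/(k_{a-}+d_a)$ in $K_{a-}$. The tail $b-$ is symmetric. Adding the four contributions in \eqref{eq:balance} completes the proof.
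\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Lemma~\ref{lem:reduced} and Proposition~\ref{prop:upper} give the upper bound. Along any sequence $M\to\infty$, choose admissible quadruples whose combined defect is within $M^{-2\Theta}$ of the infimum. They satisfy the hypothesis of Proposition~\ref{prop:lower}. That proposition and Lemma~\ref{lem:reduced} give the matching lower bound along a subsequence, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}{\rm(ii)}]
Take $q=p$ and $\alpha=\beta=0$. A pair $(c,U)\in\mathcal A_{n,p}$ gives the quadruple $(c,c,U,U)\in\mathcal B$, with $\delta=2(D(c)-d_*)/(p+1)$. Here $\ell_*=N/2$, $d_a=d_b=d_*$, and all tails are fast with $k_i=k:=n-d_*$. Thus $\Theta=k/(2d_*)$. By symmetry, the minimum in Lemma~\ref{lem:reduced} is realized with $\ell=\ell_*$ and $T_{a\pm}=T_{b\pm}=:T_\pm$.

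For this choice, Proposition~\ref{prop:upper} may be applied with $F=G$. Then $w=X-Y$ vanishes at $\pm\infty$ and solves $-\ddot w+N^2w/4=-F(X^p-Y^p)$. The maximum principle gives $X=Y$. The coefficient is smooth and constant near zero, so we obtain a pair in $\mathcal A_{n,p}$. Hence the limit in (ii) equals $(p+1)C_*/2$.

The ground state $X_*=Y_*$ is a multiple of $\cosh((2-d_*)\tau/2)^{-2/(p-1)}$. The substitution $x=1/(1+e^{-(2-d_*)\tau})$ in $E_*$ gives $Y_*^{p+1}/E_*\sim(2-d_*)I_p^{-1}e^{-k|\tau|}$. Therefore
\[
\frac{p+1}2\,\Phi=(1+o(1))\frac{d_*(2-d_*)}{I_p}
\Bigl(\frac{e^{-kT_-}}n+\frac{e^{-kT_+}}{n-2d_*}\Bigr).
\]
Under $d_*(T_-+T_+)\le L$, the least value of the bracket is $2M^{-\Theta}/\sqrt{n(n-2d_*)}$.
\end{proof}

\end{document}
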